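\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\qed{\hfill$\Box$\vspace{.1in}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The Schwarzian derivative\\ and points of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a transcendental meromorphic function $f$ has finitely many critical values, and that its inverse has finitely many transcendental singularities. For bounded multiplicities, Langley proved that a transcendental Schwarzian derivative $S_f$ has no direct tract and does not have $\infty$ as a Borel exceptional value, and he asked whether the bound is needed. It is shown that these conclusions hold whenever the multiplicity at $c$ is $O(|c|^{1/2})$, and that then even $\delta(\infty,S_f)=0$. Both conclusions can fail if any larger rate of growth is allowed for the multiplicities. They can also fail if infinitely many critical values are allowed, even with all multiplicities at most $2$.\\
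MSC 2020: 30D35, 30D30.
\end{abstract}

\section{Introduction}

Let $f$ be transcendental and meromorphic in the plane. The singularities of $f^{-1}$ are of two kinds. The algebraic ones come from the multiple points $c$ of $f$, whose multiplicities will be written $\nu(c)$. A transcendental singularity over $a$ is given by a nested family of components, with empty intersection, of the pre-images of shrinking discs about $a$. It is direct if $f$ omits $a$ on one of these components \cite{BRS,Nev}. The multiple points are exactly the poles, all double, of the Schwarzian derivative
$$
S_f=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2 .
$$
Nevanlinna \cite{Nev2} and Elfving \cite{elf} showed that $S_f$ is rational if $f^{-1}$ has only finitely many singularities in all. Langley extended this to functions with infinitely many multiple points.

\begin{thm}[\cite{La1}]\label{thmA}
Assume that $f$ has finitely many critical values and bounded multiplicities, that $f^{-1}$ has finitely many transcendental singularities, and that $S_f$ is transcendental. Then $S_f$ has infinitely many poles, its inverse has no direct singularity over $\infty$, and $N(r,S_f)$ and $T(r,S_f)$ have the same order, so that $\infty$ is not Borel exceptional for $S_f$.
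\end{thm}

Here and below the notation of Nevanlinna theory is that of \cite{Hay2}. Direct singularities of the inverse of $S_f$ over $0$ were later excluded in \cite{La2}. It is observed in \cite{La1} that $\exp(\exp z)$ makes the hypothesis on transcendental singularities necessary, and the question is raised there of whether the bound on the multiplicities can be removed. The two theorems of this paper show that it cannot, and determine exactly how far it can be relaxed. The first also replaces the statement about Borel exceptional values by an asymptotic equality.

\begin{thm}\label{thm1}
Let $f$ be a transcendental meromorphic function in the plane such that:\\
(i) $f$ has finitely many critical values, and its multiple points satisfy $\nu(c)=O(|c|^{1/2})$ as $c\to\infty$;\\
(ii) $f^{-1}$ has finitely many transcendental singularities.\\
Then, as $r\to\infty$ outside a set of finite measure,
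\begin{equation}\label{main}
\log T(r,f)+m(r,S_f)=O\left(\log r+\log^+N(r,S_f)\right).
\end{equation}
If $S_f$ is transcendental then, in addition:\\
(a) $f$ has infinitely many multiple points;\\
(b) the inverse of $S_f$ has no direct singularity over $\infty$;\\
(c) $N(r,S_f)\sim T(r,S_f)$ outside a set of finite measure. In particular $\delta(\infty,S_f)=0$, and $\infty$ is not Borel exceptional for $S_f$.
\end{thm}

Neither half of hypothesis (i) can be dropped, and the rate $|c|^{1/2}$ is best possible.

\begin{thm}\label{thm3}
Let $\psi(r)\to+\infty$ as $r\to\infty$. For each of (A) and (B) below there is a transcendental meromorphic function $f$ in the plane which has that property and has no asymptotic values, while $S_f$ has infinite order and the inverse of $S_f$ has a direct singularity over $\infty$.\\
(A) The critical values of $f$ lie in $\{0,1,\infty\}$, and the multiple points form a sequence $(c_k)$ with
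$$
|c_k|\geq 2^k,\qquad \nu(c_k)\leq\psi(|c_k|)\,|c_k|^{1/2}.
$$
(B) Every multiple point of $f$ has multiplicity $2$, and $N(r,S_f)$ has order at most $1$.\\
In both cases $\infty$ is Borel exceptional for $S_f$.
\end{thm}

The proof of Theorem \ref{thmA} integrates $w''+\frac12S_fw=0$ asymptotically in Wiman-Valiron discs. That approach does not seem to reach (\ref{main}), since the relevant discs may now contain many poles of $S_f$. The proof of Theorem \ref{thm1} uses instead limits of rescaled subharmonic functions, in the manner of Eremenko's work on small ramification \cite{Er1,Er2}. From \cite{La1} it borrows the use of Nehari's inequality in a logarithmic tract, and the idea of the final topological contradiction.

For Theorem \ref{thm3}, logarithmic branch points are replaced by algebraic ones of high order, as in \cite{Nev2}, but only one at a time. Before each replacement the tract concerned is made to fill almost the whole plane, which forces $S_f$ to be small in it. The modifications used to achieve this are similar in spirit to Bishop's folding \cite{Bi}.

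\section{A weak Wiman-Valiron property}

\begin{definition}\label{wv}
A meromorphic function $A$ in the plane has the weak Wiman-Valiron property if there are $z_n\to\infty$ and $N_n\to+\infty$ such that $\log N_n=o(\log^+|A(z_n)|)$ and
$$
\frac{A(z_n(1+\zeta/N_n))}{A(z_n)}\to e^{2\zeta}\quad\hbox{locally uniformly in }\C .
$$
\end{definition}

This is implied by the Wiman-Valiron property of \cite[Definition 2.1]{La1}. It also holds if $A$ is transcendental and $A^{-1}$ has a direct singularity over $\infty$. In that case \cite[Theorems 2.1, 2.2 and Lemma 6.10]{BRS} give functions $B(r)\to\infty$ and $a(r)\to\infty$ and, for $r$ outside a set of finite logarithmic measure, points $z_r$ with $|z_r|=r$, such that $\log|A(z_r)|=B(r)+O(1)$, $a(r)\leq B(r)^2$ and
$$
A(z)\sim (z/z_r)^{a(r)}A(z_r)\quad\hbox{for}\quad |z-z_r|<r\,a(r)^{-2/3}.
$$
One then takes $N_n=a(r_n)/2$. Part (b) of Theorem \ref{thm1} is therefore contained in the following extension of \cite[Theorem 2.1]{La1}.

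\begin{thm}\label{thm2}
If $f$ satisfies the hypotheses of Theorem \ref{thm1}, then $S_f$ does not have the weak Wiman-Valiron property.
\end{thm}

\section{Estimates for functions in the class $S$}\label{est}

Open discs and circles are denoted by $B(a,r)$ and $S(a,r)$, and $f^\#=|f'|/(1+|f|^2)$. The letter $C$ denotes positive constants, not always the same. The rule $S_{f\circ\phi}=S_f(\phi)\phi'^2+S_\phi$ will be used, as will Nehari's results \cite{Neh}: for $\phi$ meromorphic in $B(0,1)$, the bound $(1-|w|^2)^2|S_\phi(w)|\leq6$ is necessary for univalence, and the same bound with $2$ in place of $6$ is sufficient.

For a simply connected domain $U\neq\C$, let $G_U$ be the Green function and $R_U(z)$ the conformal radius at $z$. By Koebe's theorem, $R_U(z)\leq4\,{\rm dist}(z,\partial U)$. The first lemma is classical.

\begin{lem}\label{green}
For distinct $z,c\in U$,
$$
2|z-c|\sinh G_U(z,c)\leq\sqrt{R_U(z)R_U(c)} .
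$$
\end{lem}
\textit{Proof.} Let $\phi:B(0,1)\to U$ be conformal, with $\phi(0)=c$ and $\phi(w)=z$. Then $F(\zeta)=\phi'(0)/(\phi(1/\zeta)-c)$ belongs to the class $\Sigma$, so that $|F'(\zeta)|\geq1-|\zeta|^{-2}$ \cite[Ch. 4]{Dur}. Putting $\zeta=1/w$ gives
$$
R_U(z)R_U(c)|w|^2\geq(1-|w|^2)^2|z-c|^2,
$$
and $|w|=\exp(-G_U(z,c))$.
\qed

From here to the end of \S\ref{proofs}, $f$ satisfies the hypotheses of Theorem \ref{thm1}. After a M\"obius transformation, the singular values $a_1,\ldots,a_q$ of $f^{-1}$ are finite and at mutual distances greater than $4$. Call a component $U$ of $f^{-1}(B(a_j,1))$ a \emph{face} over $a_j$. By \cite[p.287]{Nev} every face is simply connected, and is of one of two types.

A bounded face contains a single $a_j$-point $c$, and $-\log|f-a_j|=\nu(c)G_U(\cdot,c)$ on it. An unbounded face is a logarithmic tract, mapped conformally onto the half-plane $\re Z>0$ by $Z=-\log(f-a_j)$. By (ii) there are finitely many tracts $W_1,\ldots,W_p$, where possibly $p=0$. Put $H=\re Z$ on the tracts and $H=0$ elsewhere. Let $d(z)$ be the distance from $z$ to the set of multiple points.

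\begin{lem}\label{basic}
In each tract,
\begin{equation}\label{S1}
\left|S_f+\frac12Z'^2\right|\leq\frac{3|Z'|^2}{2H^2}.
\end{equation}
Moreover, for all large $z$,
\begin{equation}\label{S2}
\log\frac1{|z|f^\#(z)}\leq H(z)+C|z|^{1/2}\left(1+\log^+\frac{|z|}{d(z)}\right).
\end{equation}
\end{lem}
\textit{Proof.} In a tract $S_f=-\frac12Z'^2+S_Z$. Nehari's necessary condition for $Z^{-1}$, transferred to the half-plane, gives (\ref{S1}).

Put $h=-\log|f-a_j|$ on those faces over $a_j$ which are tracts or contain a multiple point, and $h=0$ elsewhere. There is $\varepsilon>0$, independent of $z$, such that the branch of $f^{-1}$ taking $f(z)$ to $z$ extends univalently to the spherical disc of centre $f(z)$ and radius $\varepsilon e^{-h(z)}$. (For a face with $\nu(c)=1$, the branch extends to $B(a_j,2)$.) Fix two points at which $f$ takes different values. If $\varepsilon$ is small, the branch omits at least one of them, so Koebe's theorem gives $|z|f^\#(z)\geq e^{-h(z)}/C$ for large $z$.

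It remains to estimate $h(z)=\nu(c)G_U(z,c)$ in a bounded face $U$ with a multiple point $c$. There is a fixed point which lies in no face, so Lemma \ref{green} yields
$$
\sinh G_U(z,c)\leq \frac{C\sqrt{|z|(1+|c|)}}{|z-c|}.
$$
If $|c|\geq2|z|$, then $G_U(z,c)\leq C|z/c|^{1/2}$, and so $h(z)\leq C|z|^{1/2}$ by (i). Otherwise $\nu(c)\leq C|z|^{1/2}$ and $G_U(z,c)\leq C+\log^+(|z|/|z-c|)$.
\qed

\section{Subharmonic functions with disjoint supports}

The hypotheses of the next lemma occur in \cite{Er1} and in the theory of segregation \cite{CTV}. Their connection with energy minimizing maps into a tree is known \cite{WZ}, but a proof is short enough to include.

\begin{lem}\label{hopf}
Let $V_1,\ldots,V_q\geq0$ be continuous and subharmonic in $\C$, with $V_iV_j=0$ for $i\neq j$, and let $V=\sum V_j$. Suppose that each $V_j$ is harmonic where it is positive, and that each $V-2V_j$ is subharmonic. Then $(\partial V)^2$ agrees almost everywhere with an entire function.
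\end{lem}
\textit{Proof.} The $V_j$ belong to $W^{1,2}_{\rm loc}$. The measures $\mu_j=\Delta V_j$ are carried by $\{V=0\}$ and satisfy $\mu_j\leq\sum_{i\neq j}\mu_i$. Let $\Theta$ be a diffeomorphism of $\C$ which is the identity outside a compact set, and put $X_j=V_j\circ\Theta$. Then $X_j-V_j$ is continuous with compact support, so for all $i,j$
$$
\int\nabla(X_j-V_j)\cdot\nabla V_i=-\int X_j\,d\mu_i .
$$
Since $X_j\geq0$, and $\nabla V_j\cdot\nabla V_i=0$ almost everywhere for $i\neq j$, it follows that
$$
\int\nabla(X_j-V_j)\cdot\nabla V_j\geq\sum_{i\neq j}\int\nabla X_j\cdot\nabla V_i .
$$
Hence
$$
\sum_j\int\left(|\nabla X_j|^2-|\nabla V_j|^2\right)\geq
\int\Big(\sum_j|\nabla(X_j-V_j)|^2+2\sum_j\sum_{i\neq j}\nabla X_j\cdot\nabla V_i\Big).
$$
At almost every point at most one $\nabla X_j$ and at most one $\nabla V_i$ are non-zero. The last integrand is then $|\nabla X_j\pm\nabla V_i|^2$, which is non-negative.

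Now take $\Theta^{-1}(\zeta)=\zeta+s\varphi(\zeta)$, with $\varphi\in C_0^\infty(\C)$ and $s$ real and small. The left-hand side has a minimum at $s=0$. Changing variables and differentiating there gives $\re\int\sum_j(\partial V_j)^2\,\overline\partial\varphi=0$. The result follows from Weyl's lemma, since $\sum_j(\partial V_j)^2=(\partial V)^2$ almost everywhere.
\qed

\section{Rescaling limits}\label{resc}

Suppose that $z_n\to\infty$, $N_n\to+\infty$ and $M_n\geq|z_n|+N_n$. With $z=z_n(1+\zeta/N_n)$ and $\zeta=\xi+i\eta$, write
$$
g_n(\zeta)=f(z),\quad Z_n(\zeta)=Z(z),\quad H_n(\zeta)=\frac{H(z)}{M_n},\quad u_n=-\log g_n^\# .
$$
Faces and tracts will be identified with their images in the $\zeta$-plane. On any fixed disc, (\ref{S2}) gives for large $n$
\begin{equation}\label{upper}
u_n(\zeta)\leq M_nH_n(\zeta)+C|z_n|^{1/2}\Big(\log N_n+\sum_c\log^+\frac1{|\zeta-c|}\Big),
\end{equation}
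where $c$ runs over the multiple points of $g_n$. Note that $|z_n|^{1/2}\log N_n=o(M_n)$.

\begin{prop}\label{prop}
Assume that:\\
(I) in each fixed disc $g_n$ has $o(M_n|z_n|^{-1/2})$ distinct multiple points;\\
(II) the $H_n$ are locally uniformly bounded.\\
Then, along a subsequence, $H_n$ converges locally uniformly to a function $V$. If $V\not\equiv0$, then $(2\partial V)^2$ agrees almost everywhere with an entire function $Q$, and $S_{g_n}/M_n^2\to-Q/2$ on $\{V>0\}$. Moreover, $Q$ is not of the form $be^{2\zeta}$ with $b\neq0$.
\end{prop}
\textit{Proof.} Let $v_{k,n}$ equal $H_n$ on $W_k$ and $0$ elsewhere. The boundary of $W_k$ is connected and unbounded. So (II) and Beurling's estimate for harmonic measure \cite[Ch. 3]{Ahl} give $v_{k,n}(\zeta)\leq C\,{\rm dist}(\zeta,\partial W_k)^{1/2}$ on any fixed disc. Together with the gradient estimate for positive harmonic functions, this shows that the $v_{k,n}$ are locally equicontinuous.

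Pass to a subsequence such that $v_{k,n}\to v_k$ for each $k$. The $v_k$ are continuous and subharmonic, they are harmonic where positive, and $v_kv_l=0$ for $k\neq l$. Put $V=\sum v_k$, and let $V_j$ be the sum of those $v_k$ for which $W_k$ lies over $a_j$. Assume that $V\not\equiv0$.

Let $\Omega$ be a component of $\{V>0\}$. For large $n$, any given compact subset of $\Omega$ lies in one tract. After addition of imaginary constants, $Z_n/M_n$ converges in $\Omega$ to an analytic function $Z_\Omega$ with real part $V$. By Hurwitz' theorem $Z_\Omega$ is univalent or constant, and (\ref{S1}) gives $S_{g_n}/M_n^2\to-\frac12Z_\Omega'^2=-\frac12(2\partial V)^2$. Since $g_n^\#\leq|Z_n'|e^{-M_nH_n}$ in a tract,
\begin{equation}\label{lower}
u_n/M_n\geq V-o(1)\quad\hbox{locally uniformly in }\{V>0\}.
\end{equation}

The next step is to prove that
\begin{equation}\label{L1}
u_n/M_n\to V\quad\hbox{in }L^1_{\rm loc}(\C).
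\end{equation}
By (\ref{upper}) and (I), $(u_n/M_n-V)^+\to0$ in $L^1_{\rm loc}$. Fix a large $L$. By (I) and hypothesis (i), $\sum_{|c|<L}\nu(c)=o(M_n)$. The functions
$$
\frac1{M_n}\Big(u_n(\zeta)+\sum_{|c|<L}(\nu(c)-1)\log|\zeta-c|\Big)
$$
are subharmonic in $B(0,L)$ with Laplacian $4(g_n^\#)^2/M_n$, and they differ from $u_n/M_n$ by $o(1)$ in $L^1(B(0,L))$. Their positive parts are bounded in $L^1$, and by (\ref{lower}) their integrals over some fixed disc are bounded below. They are therefore bounded in $L^1_{\rm loc}(B(0,L))$, and so have locally bounded Riesz masses. Thus $\int(g_n^\#)^2=O(M_n)$ on compact sets. Since $u_n^-\leq g_n^\#$, this gives $u_n^-/M_n\to0$ in $L^1_{\rm loc}$. Also $(V-u_n^+/M_n)^+$ is at most $V$, and tends to $0$ pointwise by (\ref{lower}). This proves (\ref{L1}).

Now fix $j$ and define
$$
\Phi_n=\log\frac1{|g_n'|}\ \hbox{ on the bounded faces over $a_j$},\qquad
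\Phi_n=\log\left|\frac{(g_n-a_j)^2}{g_n'}\right|\ \hbox{ elsewhere}.
$$
Near the boundary of a bounded face over $a_j$, the function $\Phi_n$ is the maximum of these two expressions. Hence it is subharmonic away from the multiple points, and $\Delta\Phi_n\geq-2\pi\sum(\nu(c)-1)\delta_c$. Furthermore, $\Phi_n=u_n-2M_nH_n+O(1)$ on the tracts over $a_j$, and $\Phi_n=u_n+O(1)$ elsewhere. By (\ref{L1}), $\Phi_n/M_n\to V-2V_j$ in $L^1_{\rm loc}$, and so $V-2V_j$ is subharmonic. Lemma \ref{hopf} now supplies $Q$.

Suppose finally that $Q=be^{2\zeta}$ with $b\neq0$. After a translation of $\zeta$ it may be assumed that $b=1$. The set $\{V=0\}$ has measure zero, because $\nabla V=0$ almost everywhere on it. On each component $\Omega$ of $\{V>0\}$ the function $e^\zeta$ is univalent, and $V=\gamma\pm\re e^\zeta$ for some $\gamma\in\R$. Since $V=0$ on $\partial\Omega$, the domain $\Omega$ is a component of $\{\gamma\pm\re e^\zeta>0\}$. If $\gamma>0$ this set is connected and contains a half-plane, which contradicts the univalence of $e^\zeta$. Hence $\gamma\leq0$, and $\Omega$ is the part of some strip
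$$
\Sigma_l=\{|\eta-\pi l|<\pi/2\},\quad l\in\Z,
$$
on which $|\re e^\zeta|>|\gamma|$. Two such parts of the same strip intersect, so each strip contains at most one component. As $\{V=0\}$ has measure zero, it follows that $V=|\re e^\zeta|$.

On $\Sigma_l$ exactly one $v_k$ is positive, say for $k=k(l)$. Here $k(l)\neq k(l+1)$, since otherwise some $V-2V_j$ would equal $-|\re e^\zeta|$ on $\Sigma_l\cup\Sigma_{l+1}$ and would not be subharmonic. There are finitely many tracts, so there exist $l$ and $l'\geq l+2$ with $k(l)=k(l')$ and $k(l+1)=k(l'+1)$.

Let $n$ be large. Then $H_n<1/2$ on the segment $\xi=-2$, $\pi l\leq\eta\leq\pi(l'+1)$. From this segment draw the lines $\eta=\pi\lambda$ to the right, for $\lambda=l,l+1,l',l'+1$, stopping at the first point where $H_n=1/2$. The result is a tree with four end-points, which in cyclic order lie alternately in $W_{k(l)}$ and $W_{k(l+1)}$. In each tract the level set $\{H_n=1/2\}$ is a simple curve, since it is the image of a line under $Z^{-1}$. So the first end-point can be joined to the third, and the second to the fourth, by disjoint arcs which do not otherwise meet the tree. This contradicts the Jordan curve theorem.
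\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm1}}\label{proofs}

\textit{Proof of Theorem \ref{thm2}.} Assume that $z_n$ and $N_n$ are as in Definition \ref{wv}, with $A=S_f$, and put $M_n=|z_n||S_f(z_n)|^{1/2}/N_n$. Then $M_n\geq|z_n|+N_n$ for large $n$. Along a subsequence,
\begin{equation}\label{Slim}
S_{g_n}/M_n^2\to\omega e^{2\zeta}\quad\hbox{locally uniformly, where }|\omega|=1 .
\end{equation}
In particular a fixed disc contains no multiple points of $g_n$ for large $n$, and (I) holds.

By (\ref{S1}), $|\nabla H|^2\leq8|S_f|$ wherever $H\geq2$. So the functions $\max\{H_n,2/M_n\}$ are locally uniformly Lipschitz. If (II) fails, then $H_n\to\infty$ locally uniformly along a subsequence. Each fixed disc then lies in a tract for large $n$. By (\ref{S1}) and (\ref{Slim}), a subsequence of the univalent functions $(Z_n-Z_n(0))/M_n$ tends to a non-zero multiple of $e^\zeta-1$, which is impossible. Thus (II) holds.

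Let $V$ be as in Proposition \ref{prop}. If $V\not\equiv0$, then (\ref{Slim}) gives $Q=-2\omega e^{2\zeta}$, contrary to the proposition. Hence $V\equiv0$, and $u_n\leq o(M_n)$ on $B(0,2)$ by (\ref{upper}).

The functions $w_1=(g_n')^{-1/2}$ and $w_2=g_nw_1$ are analytic in $B(0,2)$ and solve $w''+\frac12S_{g_n}w=0$. They have Wronskian $1$, and $|w_1|^2+|w_2|^2=e^{u_n}$. Cauchy's estimate gives $|w_i'(0)|\leq e^{o(M_n)}$, so one of them, say $w$, has $|w(0)|\geq e^{-o(M_n)}$. Let $\zeta_n$ maximize $|w(\zeta)|\exp(-M_n|\zeta|/4)$ over $|\zeta|\leq1$. Then $\zeta_n\to0$, and $|w|\leq e|w(\zeta_n)|$ on $B(\zeta_n,4/M_n)$. Therefore
$$
|S_{g_n}(\zeta_n)|=2\left|\frac{w''(\zeta_n)}{w(\zeta_n)}\right|\leq\frac e4M_n^2,
$$
which contradicts (\ref{Slim}).
\qed

Let $\bar n(R)$ be the number of distinct multiple points of $f$ in $|z|\leq R$.

\begin{lem}\label{growth}
There exists $K>0$ such that
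$$
H(z)\leq(1+\bar n(R))\left(\frac{|z|R}{R-|z|}\right)^K\quad\hbox{whenever}\quad2\leq|z|<R .
$$
\end{lem}
\textit{Proof.} Suppose not. For each $n\geq2$ there is then an $R_n$ such that the maximum of $H/\Lambda_n$ on $2\leq|z|<R_n$ exceeds $1+\bar n(R_n)$, where
$$
\Lambda_n(z)=|z|^n(1-|z|/R_n)^{-n}.
$$
Let the maximum be attained at $z_n$, and put $M_n=H(z_n)$, $s_n=|z_n|/R_n$ and $N_n=n/(1-s_n)$. Then
$$
M_n>(1+\bar n(R_n))\left(\frac{|z_n|}{1-s_n}\right)^n\geq|z_n|+N_n .
$$
In particular $H(z_n)>2^n$, so $z_n\to\infty$. For bounded $\zeta$ and large $n$, the point $z=z_n(1+\zeta/N_n)$ satisfies $2<|z|<R_n$, and so (I) holds. Since $|z/z_n|=1+(\xi+o(1))/N_n$,
$$
\log\frac{\Lambda_n(z)}{\Lambda_n(z_n)}=(1-s_n)\xi+s_n\xi+o(1)=\xi+o(1).
$$
Thus (II) holds, and the limit in Proposition \ref{prop} satisfies $V(0)=1$ and $0\leq V\leq e^\xi$. The sub-mean value inequality for $|Q|$ and Caccioppoli's inequality for $V$ give
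$$
\pi|Q(\zeta)|\leq\int_{B(\zeta,1)}|\nabla V|^2\leq Ce^{2\xi}.
$$
By Liouville's theorem $Q=be^{2\zeta}$, and $b\neq0$ because $V$ is non-constant. This contradicts Proposition \ref{prop}.
\qed

\noindent
\textit{Proof of Theorem \ref{thm1}.} Let $N_1(r)$ be the usual counting function of the multiple points. By (i), $N_1(r)\leq Cr^{1/2}(1+\bar n(r))\log r$ for large $r$. Jensen's formula for $\log f^\#$ and the Ahlfors-Shimizu form of the characteristic give
$$
2T(r,f)=N_1(r)+\frac1{2\pi}\int_0^{2\pi}\log\frac1{f^\#(re^{i\theta})}\,d\theta+O(1).
$$
For $r<R\leq2r$, the mean of $\log^+(r/d(z))$ over $S(0,r)$ is at most $\log(R/(R-r))+C\bar n(R)$. So (\ref{S2}) and Lemma \ref{growth} give a constant $K_1$ such that, for large $r$,
$$
T(r,f)\leq(1+\bar n(R))\left(\frac{rR}{R-r}\right)^{K_1}.
$$
Put $N^*(r)=2+N(r,S_f)$ and $R=r+1/(2N^*(r))$. By Borel's lemma \cite[Lemma 2.4]{Hay2},
$$
\bar n(R)\leq CrN^*(r)\,N^*\!\left(r+1/N^*(r)\right)\leq CrN^*(r)^2
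$$
outside a set of finite measure. This proves the estimate for $\log T(r,f)$ in (\ref{main}). The estimate for $m(r,S_f)$ then follows from the lemma of the logarithmic derivative.

If $S_f$ is transcendental, the right-hand side of (\ref{main}) is $o(T(r,S_f))$, and so $N(r,S_f)\sim T(r,S_f)$ off the exceptional set. Hence $T(r,S_f)\leq2N(2r,S_f)$ for all large $r$. This gives (a) and (c), and (b) follows from Theorem \ref{thm2}.
\qed

\section{Closing a logarithmic branch point}

A \emph{triangle} is a copy of the closure, in the sphere, of the upper or lower half-plane, with vertices $0,1,\infty$. Triangles of opposite types may be glued by the identity along corresponding sides. A \emph{polygon} is a closed topological disc assembled in this way from finitely many triangles. Its interior is a Riemann surface with a natural projection to the sphere. The projection has multiplicity $m$ at an interior vertex belonging to $2m$ triangles, and is locally univalent elsewhere. Three operations will be used.

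First, a triangle may be attached to a boundary side, which creates a new boundary vertex. Second, a boundary vertex belonging to an odd number of triangles may be \emph{closed}, by gluing one triangle to both of the boundary sides which meet there. Third, an \emph{end} may be attached to a boundary side. After a M\"obius permutation of $0,1,\infty$, the side lies over $(-\infty,0)$, and the end is the appropriate half-plane $\pm\im Z\geq0$, with projection $-e^Z$. The part $|\im Z|\leq2\pi\ell$ of an end consists of $2\ell$ triangles. Attaching only this part gives a polygon with the same boundary vertices and no new multiple points.

The flat conformal metric
$$
\frac{|w^2-w+1|^{1/2}}{\pi|w(w-1)|}\,|dw|
$$
is invariant under conjugation and under the permutations of $0,1,\infty$. The three circular arcs joining $e^{i\pi/3}$ to $e^{-i\pi/3}$ through $-1$, $1/2$ and $2$ are trajectories of the corresponding quadratic differential. They divide the thrice punctured sphere into three half-cylinders of circumference $2$. Each triangle is accordingly the union of three half-strips $[0,\infty)\times[0,1]$, called its \emph{corners}, one at each vertex.

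Let $t$ denote the first coordinate in a corner. On the side $w=-e^x$ one has $t=\beta(|x|)$, where $\beta(0)=0$ and $\sqrt3/2\leq\pi\beta'\leq1$. Extend $t$ to each end by $t=\beta(|Z|)$. The part of a triangle or end on which $t\leq1$ is its \emph{core}.

\begin{lem}\label{close}
Let $P$ be a polygon with at least three boundary vertices, and let $v$ be one of them. There is a constant $C_0$, depending only on $P$ and $v$, with the following property. For each integer $Y\geq2$ there exist a polygon $P^*\supseteq P$, a number $L\geq2\log Y$ and a locally Lipschitz function $\tau:P^*\to[0,L]$ such that:\\
(i) $P^*$ has at least three boundary vertices, and no side of $P$ is a boundary side of $P^*$;\\
(ii) $v$ is interior to $P^*$, with multiplicity $m\in[Y,C_0Y]$, and is the only new multiple point;\\
(iii) $\tau=0$ on the cores of the triangles of $P$ and on the corners at interior vertices of $P$, while $\tau=L$ on a connected set containing neighbourhoods of $v$ and of $\partial P^*$;\\
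(iv) $\int|\nabla\tau|^2\leq2\pi L+C_0$.
\end{lem}
\textit{Proof.} In this proof constants depend only on $P$ and $v$. Suppose that $v$ belongs to $d$ triangles, and let $v_1^\pm$ be its neighbours on $\partial P$. For $j=1,\ldots,Y$ in turn, attach a triangle $T_j^\pm$ to the side $vv_j^\pm$, and call its new vertex $v_{j+1}^\pm$. Next, for each $j\leq Y$ and each sign, attach a \emph{fan} of
$$
n_j=\lceil e^{\sqrt j}\,\rceil
$$
triangles at $v_j^\pm$. The first triangle of the fan is attached to $v_j^\pm v_{j+1}^\pm$, and each later one to the boundary side at $v_j^\pm$ which has just been created. If $d$ is even, attach one more triangle to $vv_{Y+1}^+$. Now close $v$, so that $2m$ is $d+2Y+1$ or $d+2Y+2$. Finally attach an end to every boundary side. The function $\tau$ will be defined on this surface, and the ends will then be truncated.

Consider the boundary vertices, as they were before the ends were attached, from $v_{Y+1}^-$ through $v_1^-$ and $v_1^+$ to $v_{Y+1}^+$. Give them labels $\eta$ which increase by $1$ at each step, normalized so that $v_j^\pm$ has label $\pm b_j$. Then $b_1>0$ depends only on $P$, and
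\begin{equation}\label{bj}
b_{j+1}=b_j+n_j+1,\qquad n_j\leq Cb_j,\qquad b_{j+1}\leq C\sqrt j\,n_j .
\end{equation}
On each corner at a labelled vertex, let $\eta$ be equal to the label. On an end between consecutive labelled vertices, let $\eta$ be the affine function of $\arg Z$ which interpolates the two labels. Put $\sigma=\log t$. On the part $t\geq1$ of such an end, $(\sigma,\eta)$ is a quasiconformal coordinate, with dilatation bounded by an absolute constant.

The corners at $v$ form a half-cylinder with coordinates $t\geq0$ and $|s|\leq m$. Choose $s$ so that $P$ occupies $|s|\leq d/2$ and $T_j^\pm$ occupies $j-1\leq\pm s-d/2\leq j$.

Let $\kappa(x)=\min\{1,\max\{0,x\}\}$. For $1\leq j\leq Y$, define $\tau_j$ on $\{t\geq1\}$ as follows. On the corners at $v$ put
$$
\tau_j=\kappa\left(|t-1+is|-d/2-j+1\right).
$$
Wherever $\eta$ is defined, put
$$
\tau_j=F_j(\sigma,\eta)=\kappa\left(1-\frac{b_{j+1}-\max\{\sigma,|\eta|\}}{\min\{1+\sigma,n_j\}}\right).
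$$
Put $\tau_j=0$ on the corners at interior vertices of $P$, and $\tau_j=1$ on the remaining corners and ends. These definitions fit together continuously.

Extend $\tau_j$ linearly across the segment $t\leq1$ of every side. Note that $F_j(0,\eta)$ is $0$ for $|\eta|\leq b_{j+1}-1$ and $1$ for $|\eta|\geq b_{j+1}$. So $\tau_j$ is constant on the boundary of every core, with six exceptions. These are the cores of $T_j^\pm$, of the first triangles of the two $j$th fans, and of the ends attached to those two triangles. On these six the boundary values are Lipschitz, with an absolute constant, and $\tau_j$ is given a Lipschitz extension with values in $[0,1]$. On all other cores it is taken to be constant. The cores thus contribute $O(1)$ to the Dirichlet integral of $\tau_j$.

The part $t\geq1$ of the corners at $v$ contributes the area of a half-annulus of width $1$, which is $\pi j+O(1)$.

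Consider next the ends. Where $0<F_j<1$ one has $|\nabla F_j|\leq2/\min\{1+\sigma,n_j\}$. For fixed $\sigma\leq b_{j+1}$, the part of this set with $|\eta|\geq\sigma$ has length at most $2\min\{1+\sigma,n_j\}$. The part with $|\eta|\leq\sigma$ has area at most $2n_jb_{j+1}$, and $1+\sigma\geq n_j/2$ on it. By (\ref{bj}), the ends contribute at most
$$
C\iint|\nabla F_j|^2\,d\sigma\,d\eta\leq C\left(\log n_j+\frac{b_{j+1}}{n_j}\right)\leq C\sqrt j .
$$

There remain the corners at vertices with $|\eta|=b_{j+1}-l$, where $l\geq1$. On such a corner $F_j=0$ for $\sigma\leq\min\{l-1,b_j\}$, and $|\partial\tau_j/\partial t|\leq2/t$. So it contributes at most $4\exp(-\min\{l-1,b_j\})$. There are at most four of these corners for each $l\leq n_j$, and at most $Cb_{j+1}$ in all. By (\ref{bj}) their total contribution is $O(1)$. Altogether,
$$
\int|\nabla\tau_j|^2\leq\pi j+C\sqrt j .
$$

Since $F_j$ is locally constant outside $b_j+1\leq\max\{\sigma,|\eta|\}\leq b_{j+1}$, the gradients of different $\tau_j$ are carried by essentially disjoint sets. Put
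$$
\tau=\sum_{j=1}^Y\frac2j\,\tau_j,\qquad L=\sum_{j=1}^Y\frac2j .
$$
Then $\int|\nabla\tau|^2\leq\sum4j^{-2}(\pi j+C\sqrt j)\leq2\pi L+C$.

Moreover $\tau=L$ on the triangle which closed $v$. Also $\tau=L$ for all large $t$ on the ends, on the corners at $v$ and on the corners at boundary vertices. Truncating the ends at a sufficiently large $\ell$ therefore gives a polygon $P^*$ with all the required properties.
\qed

\section{Proof of Theorem \ref{thm3}}

Consider first case (A). Let $P_1$ be a chain of three triangles, the first and third being upper half-planes. Let $K$ be the arc in $\{t=0\}$ which joins the two points of $P_1$ over $e^{i\pi/3}$. Given $P_k$, choose a boundary vertex $v_k$ which was created at the earliest possible stage. Apply Lemma \ref{close} with $Y=Y_k$, and set $P_{k+1}=P_k^*$.

Denote by $C_k$ positive constants which depend only on $P_k$ and $v_k$, and so not on $Y_k$ or on later choices. All the requirements below amount to taking $Y_k$ large in terms of $k$, $\psi$ and these constants. They can therefore be met inductively.

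Every side and vertex eventually becomes interior, so $X=\bigcup P_k$ is an open simply connected Riemann surface. Extend the function $\tau$ of the $k$th stage by the value $L$ to all of $X$. Then $1-\tau/L$ has compact support and equals $1$ on $K$, and its Dirichlet integral is at most $2\pi/L+C_k/L^2$. For large $Y_k$ this tends to $0$ as $k\to\infty$, so $X$ is not conformally a disc.

Identify $X$ with $\C$ so that one end-point of $K$ is $0$ and $\max_K|z|=1$. The projection becomes a transcendental meromorphic function $f$. Its critical values lie in $\{0,1,\infty\}$, and its multiple points $c_k$ are the vertices $v_k$. Every point of the sphere has a neighbourhood whose pre-image has only bounded components, so $f$ has no asymptotic values.

Fix $k$, and write $c=c_k$ and $m=\nu(c_k)$.

\begin{lem}\label{far}
If $Y_k$ is large then $m^2\leq C_k|c|$.
\end{lem}
\textit{Proof.} The function $\tau$ vanishes on $K$, and equals $L$ on a continuum joining $c$ to $\infty$. By Teichm\"uller's theorem \cite[Ch. 4]{Ahl}, a ring domain separating these two continua has modulus at most $(2\pi)^{-1}\log(16(1+|c|))$. Hence
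$$
\frac{2\pi}{\log(16(1+|c|))}\leq\frac{2\pi L+C_k}{L^2}.
$$
This gives $\log(1+|c|)\geq L-C_k\geq2\log Y_k-C_k$, and $m\leq C_kY_k$.
\qed

Since $m\geq Y_k$, taking $Y_k$ large ensures that $|c|\geq2^{k+1}$ and $m\leq\psi(|c|)|c|^{1/2}$. Thus (A) holds.

A M\"obius permutation of $0,1,\infty$ does not change $S_f$, so in studying $S_f$ near $c$ it may be assumed that $f(c)=0$. Let $U$ be the component of $\{|f|<1/2\}$ containing $c$. Then $0\notin U$, because $|f(0)|=1$. There is a conformal map $\phi:B(0,1)\to U$ with $2f(\phi(w))=w^m$.

\begin{lem}\label{small}
There is $\lambda\geq1$, depending only on $P_k$ and $v_k$, such that if $Y_k$ is large then
$$
|S_f(\phi(w))|<\frac12\quad\hbox{for}\quad\frac1{20}\leq|w|\leq1-\frac\lambda m .
$$
\end{lem}
\textit{Proof.} Fix a point $x$ with $|f(x)|=1/4$ in the interior of a triangle of $P_k$ at $v_k$. Then $x\in U$ and $G_U(x,c)=(\log2)/m$. The coordinate $z$ is univalent on the interior of $P_k$ and is normalized on $K$, so Koebe's distortion theorem gives $|x|\leq C_k$. Hence $R_U(x)\leq4|x|\leq C_k$, and Lemmas \ref{green} and \ref{far} yield
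$$
R_U(c)\geq\frac{|c|^2}{C_km^2}\geq\frac{m^2}{C_k}.
$$
Now $S_f(\phi)\phi'^2=(1-m^2)/(2w^2)-S_\phi$, and $|\phi'(w)|\geq R_U(c)(1-|w|)/8$. In the stated range, therefore,
$$
|S_f(\phi(w))|\leq\frac{400m^2+6(1-|w|)^{-2}}{|\phi'(w)|^2}\leq\frac{Cm^4}{\lambda^2R_U(c)^2}\leq\frac{C_k}{\lambda^2}.
$$
It suffices to take $\lambda$ large.
\qed

Assume that $Y_k\geq4\lambda$, and put $U_k'=\phi(B(0,1-\lambda/m))$. Since $R_U(c)\leq4|c|$, the growth theorem gives
\begin{equation}\label{disc}
\phi(B(0,1/20))\subseteq B(c,|c|/2).
\end{equation}
In particular this set does not meet $B(0,2)$.

The function $f$ is not univalent in $B(0,2)$, since it takes the same value at both ends of $K$. By Nehari's sufficient condition there is $z_0\in B(0,2)$ with $|S_f(z_0)|>1/2$. Let $D$ be the component of $\{|S_f|>1/2\}$ containing $z_0$. By Lemma \ref{small} and (\ref{disc}), $D$ meets none of the $U_k'$, and so contains no poles of $S_f$.

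The function $h$, equal to $\log|2S_f|$ on $D$ and to $0$ elsewhere, is thus subharmonic and non-constant in $\C$, and hence unbounded. The same reasoning applies to every component of $\{|S_f|>R\}$ in $D$. A nested family of these components defines a direct singularity of the inverse of $S_f$ over $\infty$.

\begin{lem}
If the $Y_k$ are large enough, then $S_f$ has infinite order.
\end{lem}
\textit{Proof.} Tsuji's estimate \cite[p.116]{Tsu} will be used in the following form. Let $\Omega$ be a domain, let $z\in\Omega$, and suppose that $2|z|\leq r_0<r/2$. Assume that $\Omega$ contains no circle $S(0,s)$ with $r_0\leq s\leq r/2$, and let $\theta(s)$ be the angular measure of $\Omega\cap S(0,s)$. If $u$ is subharmonic and at most $M$ in $\Omega\cap B(0,r)$, and vanishes on $\partial\Omega\cap B(0,r)$, then
\begin{equation}\label{tsuji}
u(z)\leq CM\exp\left(-\pi\int_{r_0}^{r/2}\frac{ds}{s\theta(s)}\right).
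\end{equation}

With $x$ as above, let $y=\phi(w)$, where $|w|=1-2\lambda/m$ and $w$ lies on the same radius as $\phi^{-1}(x)$. The hyperbolic distance from $x$ to $y$ in $U$ is at most $C_k$. Since $0\notin U$, it follows that $r_0=2|y|+4\leq C_k$. Further, $G_{U_k'}(y,c)\geq1/m$, while Lemma \ref{green} gives $G_{U_k'}(z,c)\leq C$ for $|z|\leq|c|/2$.

The domain $U_k'$ is simply connected and omits $0$, so it contains no circle about $0$. Apply (\ref{tsuji}) to it with $r=|c|/2$. Using Lemma \ref{far}, this gives
$$
\pi\int_{r_0}^{|c|/4}\frac{ds}{s\theta(s)}\leq\log m+C\leq\frac12\log|c|+C_k .
$$
Since $\pi/\theta\geq\frac12+(2\pi-\theta)/(4\pi)$, it follows that
$$
\int_{r_0}^{|c|/4}(2\pi-\theta(s))\,\frac{ds}s\leq C_k .
$$
Each circle $S(0,s)$ in this range meets $U_k'$ and so does not lie in $D$. The angular measure $\theta_D(s)$ of $D\cap S(0,s)$ is at most $2\pi-\theta(s)$. By the Cauchy-Schwarz inequality, for large $Y_k$,
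$$
\pi\int_{r_0}^{|c|/4}\frac{ds}{s\theta_D(s)}\geq\frac1{C_k}\left(\log\frac{|c|}{4r_0}\right)^2\geq k\log|c| .
$$
Now (\ref{tsuji}), applied to $h$ at $z_0$, and Poisson's formula give
$$
T(|c_k|,S_f)+\log2\geq\frac13\max_{|z|=|c_k|/2}h(z)\geq\frac{h(z_0)}C\,|c_k|^k ,
$$
where $C$ is absolute.
\qed

This completes case (A), in which $N(r,S_f)=O((\log r)^2)$.

For case (B), modify the surface near $v_k$ at the end of the $k$th stage. For small $\varepsilon>0$ the Blaschke product
$$
\mathcal B(w)=w\,\frac{w^{m-1}+\varepsilon}{1+\varepsilon w^{m-1}}
$$
has $m-1$ distinct simple critical points in $B(0,1)$. As $\varepsilon\to0$ it tends to $w^m$ uniformly on a neighbourhood of the closed unit disc. Given $\delta>0$, if $\varepsilon$ is small then both $\mathcal B$ and $w^m$ give a connected unbranched covering of degree $m$ over the annulus $\delta<|w|<1$. So the disc $U$, with projection $w^m/2$, may be replaced by a disc with projection $\mathcal B/2$. This alters only the part of $U$ over $|w|\leq\delta/2$.

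Choose $\delta<1/8$ so small that this part lies in the corners at $v_k$, within the neighbourhood of $v_k$ on which $\tau=L$. The functions $\tau$ of this and all other stages are constant there. They therefore pass to the modified surface with their Dirichlet integrals unchanged.

Now $2f\circ\phi=\mathcal B$. Put $c_k=\phi(0)$, let $m$ be the degree of $\mathcal B$, and allow the $C_k$ to depend on the earlier modifications. For small $\varepsilon$ the critical points of $\mathcal B$ lie in $B(0,1/20)$. Moreover $|S_{\mathcal B}(w)|\leq400m^2$ for $1/20\leq|w|\leq1$, and $1/(2m)\leq G_U(x,c_k)\leq1/m$. The arguments above thus apply without further change. They show that $f$ has no asymptotic values, and that $S_f$ has infinite order and its inverse has a direct singularity over $\infty$.

Every multiple point now has multiplicity $2$. For large $Y_k$, at most $|c_k|$ of them arise at the $k$th stage, and by (\ref{disc}) these lie in $B(c_k,|c_k|/2)$. Since $|c_k|\geq2^k$, it follows that $n(r,S_f)=O(r\log r)$. This gives (B) and completes the proof of Theorem \ref{thm3}.
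\qed

\end{document}
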